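\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\rd}{\mathcal{RD}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\chd}{\mathrm{CHORD}}
\newcommand{\comb}{\mathrm{Comb}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{A simple analysis of the Chord algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daskalakis, Diakonikolas and Yannakakis determined how far the Chord algorithm can be from optimal when it approximates a convex Pareto curve. For objective values in $[2^{-m},2^m]$ and accuracy $\eps$, its worst-case performance ratio is $\Theta(\log N/\log\log N)$, where $N=2^m/\eps$. We give a short, self-contained proof. The upper bound comes from dividing one linear inequality by another and summing, and it holds for any order and choice of improving queries. The lower bound comes from an instance given in closed form. We also give a short proof of their average-case bound of $\Theta(\log\log N)$.
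\end{abstract}

\section{Introduction}

Suppose that we must choose a route, and that we care about both its price and its duration. Usually no route is best in both respects, so we would like to see the trade-off curve between them. The tool at hand is a solver, $\comb$, that minimizes any given weighted sum of the two objectives. Calls to the solver are expensive. We therefore ask only for an \emph{$\eps$-convex Pareto set}: a set of solutions whose convex combinations match every solution within a factor $1+\eps$ in both objectives.

The \emph{Chord algorithm} starts from the two ends of the curve and finds the point farthest below the chord that joins them. If that point is far enough below, the algorithm keeps it and recurses on the two new chords. Its \emph{performance ratio} is the number of calls it makes, divided by the size of the smallest $\eps$-convex Pareto set. For objective values in $[2^{-m},2^m]$, Daskalakis, Diakonikolas and Yannakakis~\cite{DDY} proved that the worst-case ratio is
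\[
\Theta\Big(\frac{m+\log(1/\eps)}{\log m+\log\log(1/\eps)}\Big),
\]
and that on random instances the expected ratio is $\Theta(\log m+\log\log(1/\eps))$.

In this paper we give simpler proofs of both theorems. The main change is in the worst-case upper bound. The proof in~\cite{DDY} follows the nested triangles that surround an optimal point. It tracks two sequences of distances to auxiliary lines through a series of similar triangles, first for an optimum of size three and then in general. We use none of this geometry. The only property we need is that each new point beats all earlier ones by a factor $1+\eps$ for the weights that produced it. Viewed as functions of the weights, the points are lines. Comparing consecutive lines shows that the ratios of their slopes sum to at most $1$, and the arithmetic--geometric mean inequality finishes the proof.

The worst-case lower bound of~\cite{DDY} analyzes a recursively defined instance under the horizontal distance and then transfers the result to the ratio distance. We write down the points and check the algorithm's test directly. In the average case, \cite{DDY} conditions on the history of the algorithm and treats its two random models separately. We use a few properties of the random point set itself, for both models at once, and absorb their failure probability using the worst-case theorem.

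\smallskip
\noindent{\bf Related Work.}
Approximate Pareto sets were studied in~\cite{PY} and their convex version in~\cite{DY}. In parametric optimization the Chord algorithm is the method of Eisner and Severance~\cite{ES}, where viewing solutions as lines is standard. Rote~\cite{Ro} bounds its error in terms of the number of calls. Polynomial-time approximate variants appear in~\cite{BHRTV,NRTW}. We know of no proof of the tight performance ratio other than that of~\cite{DDY}.

Several of our ingredients come from~\cite{DDY}: charging points to an optimal solution, ending with an inequality of means, and using a skewed instance on which the algorithm creeps toward one endpoint. The area recurrence and the counting by levels in Section~\ref{sec:avg} are also theirs, and we reprove them. Our comparison of consecutive tangents is close in spirit to Radzik's analysis of the discrete Newton method~\cite{Ra}. The rectangles in Lemma~\ref{lem:corner} are an elementary case of the cap-covering technique~\cite{BL}. No proof below relies on a cited result.

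\smallskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:model} fixes the model and states the theorems. Section~\ref{sec:worst} proves the worst-case theorem, first for an exact solver and then for an approximate one. Section~\ref{sec:avg} proves the average-case theorem, and Section~\ref{sec:concl} closes with two questions.

\section{Model and Statement of Results}\label{sec:model}

\noindent{\bf Notation.}
A point $p$ has coordinates $x(p),y(p)$, and inequalities between points are coordinatewise. The segment $pq$ has absolute slope $\lambda_{pq}$; it is \emph{slanted} if $0<\lambda_{pq}<\infty$. Logarithms are to base $2$. Throughout, $m\ge1$, $0<\eps\le1$ and $N=2^m/\eps$, and asymptotic statements are for $N\to\infty$.

\subsection{Definitions and Background}

An instance is a nonempty compact set $\I\subseteq[2^{-m},2^m]^2$ of \emph{feasible} points. It need not be convex, and both coordinates are to be minimized. A point $p$ \emph{$\eps$-covers} $z$ if $p\le(1+\eps)z$. The \emph{ratio distance} $\rd(z,lr)$ is the least $\eps\ge0$ for which some point of the segment $lr$ $\eps$-covers $z$. A set $S\subseteq\I$ is an \emph{$\eps$-convex Pareto set} ($\eps$-CP set) if every feasible point is $\eps$-covered by a point of $\conv(S)$. The least size of such a set is $\opt_\eps$.

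Let $h_\lambda(p)=y(p)+\lambda x(p)$ and $h_\infty(p)=x(p)$. The call $\comb(\lambda)$ returns a minimizer of $h_\lambda$ over $\I$, with ties broken arbitrarily. If $S$ is an $\eps$-CP set, then by linearity,
\begin{equation}\label{eq:charge}
\text{for every $\lambda$ and every $q\in\I$, some $p\in S$ has } h_\lambda(p)\le(1+\eps)h_\lambda(q).
\end{equation}

\subsection{The Chord Algorithm}

The algorithm sets $a=\comb(\infty)$, $b=\comb(0)$, $c=(x(a),y(b))$ and $Q=\{a,b\}$. It then runs $\mathrm{Chord}(a,b,c)$ and outputs $Q$. The routine $\mathrm{Chord}(l,r,s)$ is as follows.
\begin{enumerate}\itemsep0pt
\item If $\rd(s,lr)\le\eps$, return.
\item Let $q=\comb(\lambda_{lr})$. If $\rd(q,lr)\le\eps$, return.
\item Insert $q$ into $Q$. Let the parallel to $lr$ through $q$ meet $ls$ at $s_l$ and $sr$ at $s_r$.
\item Run $\mathrm{Chord}(l,q,s_l)$ and $\mathrm{Chord}(q,r,s_r)$.
\end{enumerate}
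We call each invocation a \emph{node}, with chord $lr$ and triangle $T=\triangle(lsr)$. A node \emph{splits} if it reaches step~3. Let $\chd_\eps$ be the total number of calls to $\comb$. A run with $n$ splits has $2n+1$ nodes, so
\begin{equation}\label{eq:calls}
n+2\le\chd_\eps\le2n+3.
\end{equation}
The next lemma restates the routine in terms of $h_\lambda$. It holds for every positive tolerance $\eps$.

\begin{lemma}\label{lem:basic}
At every node, $T$ lies in the axis-parallel box with upper left corner $l$ and lower right corner $r$. If $lr$ is not slanted, the node returns at once. Otherwise, with $\lambda=\lambda_{lr}$:
\begin{enumerate}\itemsep0pt
\item[(a)] every feasible point strictly below the line $lr$ lies in $T$, and is not yet in $Q$;
\item[(b)] the node splits if and only if $h_\lambda(l)>(1+\eps)\min_{\I}h_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the boundary of the convex set $\conv(\I)+\R_{\ge0}^2$. Each call to $\comb$ gives a point of $\Gamma$ and a supporting line there. The invariant is that $l$ and $r$ are consecutive points of $Q$ along $\Gamma$, and that $s$ is the intersection of their supporting lines. It holds at the root, and it implies the claim about the box.

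If $s\in lr$, which is the case when $lr$ is not slanted, then step~1 returns. For a slanted chord with $s\in lr$, the line $lr$ is itself supporting, so (a) and (b) are trivial.

If $s\notin lr$, then $T$ is the intersection of the half-plane below $lr$ with two half-planes containing $\I$. So $T$ contains every feasible point on or below the line $lr$, including $q$. By convexity, the part of $\Gamma$ strictly below this line lies between $l$ and $r$. This proves (a) and shows that a split preserves the invariant. For $z\in T$, the ray from the origin through $z$ meets the segment $lr$, on which $h_\lambda$ is constant. Hence $1+\rd(z,lr)=h_\lambda(l)/h_\lambda(z)$. As $s$ minimizes $h_\lambda$ over $T$, we get $\rd(s,lr)\ge\rd(q,lr)$, and (b) follows.
\end{proof}

In particular, the output is an $\eps$-CP set. A feasible point strictly below a final chord is $\eps$-covered by that chord, and every other feasible point is dominated by a point of $\conv(Q)$.

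\subsection{Our Results}

We prove the following two theorems of~\cite{DDY}. They take the form quoted in the introduction because $\log N=m+\log(1/\eps)$, and $\log\log N=\Theta(\log m+\log\log(1/\eps))$ for $m\ge2$ and $\eps\le1/4$.

\begin{theorem}\label{thm:worst}
The worst-case performance ratio $\sup_\I\chd_\eps/\opt_\eps$ is $\Theta(\log N/\log\log N)$.
\end{theorem}

A \emph{random instance} consists of fixed points $a,b\in[2^{-m},2^m]^2$, with $x(a)<x(b)$ and $y(a)>y(b)$, and random points in the right triangle $T_1=\triangle(acb)$. The random points are either a homogeneous Poisson process or $n$ independent samples from a \emph{$\gamma$-balanced} distribution. The latter means that the density is between $1-\gamma$ and $1/(1-\gamma)$ times the uniform density, for a constant $\gamma\in[0,1)$.

\begin{theorem}\label{thm:avg}
In both random models, $\E[\chd_\eps/\opt_\eps]=O(\log\log N)$ for every triangle and every intensity or sample size. For a suitable triangle and a suitable intensity or sample size, it is $\Omega(\log\log N)$.
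\end{theorem}

We do not revisit the results of~\cite{DDY} on arbitrary algorithms or on other distances.

\section{Worst-Case Analysis}\label{sec:worst}

\subsection{Lower Bound}

The instance has abscissas in arithmetic progression and heights in geometric progression. Each query then gains only one step in the horizontal direction. As in~\cite{DDY}, we allow the algorithm a larger tolerance $\mu\eps$ than the optimum.

\begin{theorem}\label{thm:lower}
Let $\mu\ge1$, and let $k\ge1$ be an integer with $(7\mu k)^k\le N$. There is an instance with $\opt_\eps=1$ and $\chd_{\mu\eps}\ge k+2$.
\end{theorem}

\begin{proof}
Let $M=7\mu k$ and $D=k/\eps$. The instance consists of the points
\[
q_i=(D+i,\;D+M^{k-i})\quad(0\le i\le k),\qquad b=(D+M,\;D).
\]
Any two coordinates are within a factor $1+M^k/D\le1+2^m\le4^m$ of each other. So a common rescaling, which affects nothing else, places the instance in $[2^{-m},2^m]^2$. Since $q_k\le(1+\eps)(D,D)$, the point $q_k$ $\eps$-covers the whole instance.

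The root has chord $q_0b$. We show by induction on $i=1,\dots,k$ that the node with chord $q_{i-1}b$ inserts $q_i$. This chord has absolute slope $\lambda=M^{k-i+1}/(M-i+1)\ge M^{k-i}\ge1$. Write
\[
h_\lambda=\lambda g+(1+\lambda)D,\qquad\text{where } g=(x-D)+(y-D)/\lambda .
\]
On the chord $g=M$, so by Lemma~\ref{lem:basic}(a) we have $g\ge M$ at $q_0,\dots,q_{i-1}$ and $b$. Moreover $g(q_i)\le i+1<M$, while $g(q_j)>i+1$ for $j>i$. Thus $q_i$ is the unique minimizer. Since $k+1\le2k\le2D$,
\[
\frac{h_\lambda(b)}{h_\lambda(q_i)}-1\;\ge\;\frac{M-k-1}{k+1+2D}\;\ge\;\frac{5\mu k}{4D}\;>\;\mu\eps .
\]
By Lemma~\ref{lem:basic}(b), the node splits.
\end{proof}

The choice $k=\lfloor\log N/\log(7\mu\log N)\rfloor$ is admissible. With $\mu=1$ it gives the lower bound of Theorem~\ref{thm:worst}.

\subsection{Upper Bound}

We first explain the idea. Measure all weighted sums relative to one optimal point, so that every feasible point becomes an affine function of a weight $t\in[0,1]$. The points charged to this optimal point are lines that touch the concave lower envelope inside a strip of height $\eta\approx\eps$. Each increasing line must climb by $\eta$ before the next point of contact, whereas the envelope can climb by only $\eta$ in total. The slopes must therefore drop very fast.

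\begin{theorem}\label{thm:upper}
Let $q_1,\dots,q_n\in\I$ and $\lambda_1,\dots,\lambda_n\in[0,\infty)$. Suppose that each $q_j$ minimizes $h_{\lambda_j}$ over $\I$, and that
\begin{equation}\label{eq:improve}
h_{\lambda_j}(q_i)>(1+\eps)\,h_{\lambda_j}(q_j)\qquad\text{for all } i<j.
\end{equation}
Then $n\le2(\kappa+2)\opt_\eps$, where $\kappa$ is the largest integer with $\kappa^\kappa\le2N^2$.
\end{theorem}

\begin{proof}
By~\eqref{eq:charge}, we can charge each $q_j$ to a point $p$ of an optimal $\eps$-CP set with $h_{\lambda_j}(p)\le(1+\eps)h_{\lambda_j}(q_j)$. Fix $p$. For $t=\lambda x(p)/h_\lambda(p)\in[0,1]$ we have
\[
\frac{h_\lambda(z)}{h_\lambda(p)}\;=\;w_t(z)\;:=\;t\,\frac{x(z)}{x(p)}+(1-t)\,\frac{y(z)}{y(p)} .
\]
For $z\in\I$, this is an affine function of $t$ whose slope has absolute value at most $4^m$. Replacing $t$ by $1-t$ reverses the sign of the slope. So it suffices to show that at most $\kappa+2$ of the points charged to $p$ have nonnegative slope.

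Renumber these points as $q_1,\dots,q_k$, keeping their order, and assume $k\ge3$. Let $\sigma_i\ge0$ be the slope of $q_i$, let $t_i$ correspond to $\lambda_i$, and put
\[
f_i=w_{t_i}(q_i),\qquad\Delta_i=t_{i+1}-t_i,\qquad\eta=\eps/(1+\eps).
\]
The charging rule and the minimality of $q_i$ give $1-\eta\le f_i\le1$. For $i<k$, condition~\eqref{eq:improve} and the minimality of $q_i$ give, respectively,
\begin{align}
f_i+\sigma_i\Delta_i&=w_{t_{i+1}}(q_i)>(1+\eps)f_{i+1},\label{eq:A}\\
f_{i+1}-\sigma_{i+1}\Delta_i&=w_{t_i}(q_{i+1})\ge f_i.\label{eq:B}
\end{align}
As $(1+\eps)f_{i+1}\ge1\ge f_i$, inequality~\eqref{eq:A} forces $\sigma_i>0$ and $\Delta_i>0$. Then~\eqref{eq:B} gives $f_{i+1}\ge f_i$, and so~\eqref{eq:A} gives $\sigma_i\Delta_i>\eps f_{i+1}\ge\eta$. Dividing $\sigma_{i+1}\Delta_i\le f_{i+1}-f_i$ by this and summing,
\[
\sum_{i=1}^{k-2}\frac{\sigma_{i+1}}{\sigma_i}\;\le\;\sum_{i=1}^{k-2}\frac{f_{i+1}-f_i}{\eta}\;\le\;1 .
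\]
Also $\sigma_{k-1}\ge\sigma_{k-1}\Delta_{k-1}>\eta$. By the arithmetic--geometric mean inequality,
\[
\frac1{2N^2}\;\le\;\frac{\eta}{4^m}\;<\;\frac{\sigma_{k-1}}{\sigma_1}\;=\;\prod_{i=1}^{k-2}\frac{\sigma_{i+1}}{\sigma_i}\;\le\;(k-2)^{-(k-2)} .
\]
Hence $k-2\le\kappa$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:worst}]
When the algorithm inserts $q$ at a node with slope $\lambda$, Lemma~\ref{lem:basic} shows that every earlier point $z$ has $h_\lambda(z)\ge h_\lambda(l)>(1+\eps)h_\lambda(q)$. So the inserted points satisfy~\eqref{eq:improve}. By~\eqref{eq:calls}, $\chd_\eps\le4(\kappa+2)\opt_\eps+3$, and $\kappa=O(\log N/\log\log N)$. Theorem~\ref{thm:lower} gives the matching lower bound.
\end{proof}

\subsection{Approximate Comb Routines}

This subsection is not needed for Theorem~\ref{thm:worst}. It shows that the same argument works when the solver is a routine $\comb_\delta$ that minimizes $h_\lambda$ only within a factor $1+\delta$. As in~\cite{DDY}, the algorithm then uses a smaller tolerance $\eps'\ge\eps/3$ with $(1+\eps')(1+\delta)\le1+\eps$.

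The answers need not be in convex position, so we take the chords to be the slanted edges of $\conv(Q)+\R_{\ge0}^2$. For each edge $lr$ not yet tested, the algorithm calls $q=\comb_\delta(\lambda)$ with $\lambda=\lambda_{lr}$, and inserts $q$ if $h_\lambda(l)>(1+\eps')h_\lambda(q)$. This is the rule of Lemma~\ref{lem:basic}(b). An insertion creates at most two slanted edges, so~\eqref{eq:calls} still holds. At termination, $(1+\eps)z$ satisfies every inequality defining $\conv(Q)+\R_{\ge0}^2$ for every $z\in\I$. Thus $Q$ is an $\eps$-CP set.

\begin{theorem}\label{thm:approx}
Let $\delta_0=\eps/\log N$, and suppose that the inserted points satisfy $h_{\lambda_i}(q_i)\le(1+\delta_0)h_{\lambda_i}(q_j)$ for all $i,j$. Then the algorithm makes $O(\log N/\log\log N)\cdot\opt_\eps$ calls.
\end{theorem}

The hypothesis holds for every routine with $\delta\le\delta_0$. It also holds, for any admissible $\delta$, in the case sketched in~\cite{DDY}. There the answers lie on the lower envelope scaled by $1+\delta$, so they are exact minimizers over that curve.

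\begin{proof}
Charge the points and separate them by the sign of the slope as before. Now $f_i$ lies in $[1/(1+\eps),1+\eps]\subseteq[1/2,2]$, an interval of length at most $2\eps$. Cut this interval into $24$ equal pieces, and keep only the points whose $f_i$ lies in one piece. Inequalities~\eqref{eq:A} and~\eqref{eq:B} become
\[
\sigma_i\Delta_i>(1+\eps')f_{i+1}-f_i\ge\frac{\eps}{6}-\frac{\eps}{12}=\frac{\eps}{12},
\qquad
\sigma_{i+1}\Delta_i\le f_{i+1}-f_i+2\delta_0 .
\]
So the first $j=k-2$ ratios $\sigma_{i+1}/\sigma_i$ have mean at most $1/j+24/\log N$ and product greater than $1/(12N^2)$. If $j\ge\sqrt{\log N}$, this gives $(25/\sqrt{\log N})^j>1/(12N^2)$. In either case $j=O(\log N/\log\log N)$.
\end{proof}

\begin{remark}
Some such hypothesis is necessary. Let $D=1/\delta$, $M=1+4\eps/\delta$ and $k=\lfloor\log N/\log M\rfloor$. Take $q_i=(D,D+M^{k-i})$ for $0\le i\le k$ and $b=(D+M,D)$, rescaled as before. Then $\opt_\eps\le2$. A routine $\comb_\delta$ may start with $q_0$ and $b$, and then answer the slope $\lambda=M^{k-i}$ of $q_{i-1}b$ with $q_i$. Each answer is inserted, since $h_\lambda(b)/h_\lambda(q_i)-1\ge(M-1)/(3D)>\eps$. So for $\delta=\Theta(\eps)$, an adversarial routine forces a ratio of $\Omega(\log N)$.
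\end{remark}

\section{Average Case Analysis}\label{sec:avg}

Here $\comb$ is exact. Conditioned on its size, a Poisson process is a uniform sample, so we work with $n\ge1$ balanced samples. We use affine coordinates $(u,v)$ in which $c=(0,0)$, $a=(0,1)$ and $b=(1,0)$, and we measure areas in these coordinates. The density is then between $2(1-\gamma)$ and $2/(1-\gamma)$. Put
\[
L=\log N,\qquad C=4/(1-\gamma),\qquad A=\max\{CL/n,\;N^{-4}\}.
\]
By integration, the region $W_\tau=\{uv\le\tau\}\cap T_1$ has area $O(\tau L)$ whenever $\tau\ge N^{-4}$.

Both bounds rest on one fact about the sample. A \emph{corner} is an open triangle with vertices $(0,0)$, $(U,0)$ and $(0,V)$, where $0<U,V\le1$.

\begin{lemma}\label{lem:corner}
With probability $1-O(1/L)$, every corner that contains no sample point has $UV<A$.
\end{lemma}

\begin{proof}
Suppose $UV\ge A$, and choose an integer $j$ with $U/4<2^{-j}\le U/2$. Then $1\le j\le4L+2$, and the corner contains the rectangle $(0,2^{-j})\times(0,2^jA/8)$. Each such rectangle inside $T_1$ is empty with probability at most $e^{-(1-\gamma)nA/4}\le e^{-L}$. Take a union bound over $j$.
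\end{proof}

Call this event $\mathcal E$. Every slanted supporting line cuts off an empty corner, because $a$ and $b$ lie on or above it. So on $\mathcal E$ its intercepts satisfy $UV<A$, and every point of $Q$ lies in $W_A$.

\subsection{Upper Bound}

We show that areas shrink quickly along the recursion, and that a node of very small area cannot split. This bounds the depth by $O(\log L)$.

\begin{lemma}\label{lem:shrink}
On $\mathcal E$, each child of a node of area $S$ has area at most $\min\{S/4,\sqrt{AS}\}$.
\end{lemma}

\begin{proof}
Write $s_l=s+\theta(l-s)$. The triangle $s_lss_r$ has area $\theta^2S$, and the triangle $lqr$ has area $(1-\theta)S$. So the two children have total area $\theta(1-\theta)S$. The first triangle lies in the closure of an empty corner, so $\theta^2S\le A$.
\end{proof}

\begin{lemma}\label{lem:large}
With probability $1-O(1/L)$, every node that splits has area at least $\tau=A/L^6$.
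\end{lemma}

\begin{proof}
At a split, $\triangle(lqr)\subseteq T$ contains the box with corners $q$ and $(1+\eps)q$, in the original coordinates. This box has original area at least $\eps^24^{-m}$, and hence area at least $\eps^216^{-m}\ge N^{-4}$ in the coordinates $(u,v)$. This settles the case $A=N^{-4}$.

Otherwise $nA=CL$. Call a triple $(l,q,r)$ of distinct feasible points \emph{thin} if $l,r\in W_A$, the point $q$ is a sample in the box spanned by $l$ and $r$, and $\triangle(lqr)$ has area at most $\tau$. The expected number of pairs $l,r\in W_A$ is $O((2+nAL)^2)=O(L^4)$. Given such a pair, $q$ is confined to a set of area at most $4\tau$. So the expected number of thin triples is $O(L^4n\tau)=O(1/L)$. On $\mathcal E$, a split at a node of area less than $\tau$ yields a thin triple.
\end{proof}

\begin{proof}[\bf Proof of the upper bound in Theorem~\ref{thm:avg}]
Assume the events of Lemmas~\ref{lem:corner} and~\ref{lem:large}. At the root $S/A\le2^{4L}$, and at each level $S/A$ is at most the square root of its previous value. So $S\le2A$ at depth $\lceil\log4L\rceil$. After $\lceil3\log L\rceil+1$ further levels $S<A/L^6$, and no node splits.

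Each level has at most $\opt_\eps$ splits. Indeed, by~\eqref{eq:charge} and Lemma~\ref{lem:basic}, the triangle of a splitting node contains a point of a fixed optimal set that is not yet in $Q$. Two triangles on one level can share only the point inserted by their lowest common ancestor, so these optimal points are distinct.

The ratio is therefore $O(\log L)$ with probability $1-O(1/L)$. It is always $O(L)$ by Theorem~\ref{thm:worst}, so its expectation is $O(\log L)$. The bound is uniform in $n$, so it also holds for a Poisson process.
\end{proof}

\subsection{Lower Bound}

We follow the rightmost branch of the recursion and show that the slope of its chord decreases slowly.

\begin{proof}[\bf Proof of the lower bound in Theorem~\ref{thm:avg}]
Take $a=(1,1+2^m)$ and $b=(1+4\eps,1)$, which fit in the allowed range after scaling by $2^{-m}$. Let $N^{1/4}\le n\le N^{1/2}$, so that $A=CL/n$. Cut the triangle into four vertical strips of width $\eps$. The lowest feasible point of a strip $\eps$-covers the feasible points in it, so $\opt_\eps\le4$.

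Let $\alpha=1/(nL^2)$. The expected number of samples in $W_\alpha$ is $O(n\alpha L)=O(1/L)$. So with probability $1-O(1/L)$ there are none, and $\mathcal E$ holds. We assume both.

Let $q_0=a$. Suppose that the algorithm reaches a chord $q_{i-1}b$ whose absolute slope in the coordinates $(u,v)$ is $\rho_i\ge16A$. Its original absolute slope is $\lambda=\rho_iN/4\ge1$. The parallel supporting line has intercepts $U$ and $\rho_iU$, so $U<\sqrt{A/\rho_i}\le1/4$. Hence
\[
\min_\I h_\lambda=1+\lambda(1+4\eps U)<1+\lambda(1+\eps),\qquad h_\lambda(b)=1+\lambda(1+4\eps).
\]
The ratio of these two values exceeds $1+3\eps/(2+\eps)\ge1+\eps$, so the node splits. The inserted point $q_i$ is a sample with $u(q_i)\le U$. Therefore
\[
\rho_{i+1}\;\ge\;v(q_i)\;\ge\;\alpha/U\;\ge\;\sqrt{\Lambda\rho_i},\qquad\text{where }\Lambda=\alpha^2/A=1/(CnL^5).
\]
We have $\rho_1=1$ and $1/\Lambda\ge n\ge2^{L/4}$. By induction, as long as $2^{i-1}\le\sqrt L$,
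\[
\rho_i/\Lambda\;\ge\;(1/\Lambda)^{2^{1-i}}\;\ge\;2^{\sqrt L/4}\;\ge\;16C^2L^6\;=\;16A/\Lambda
\]
for large $N$. So the condition $\rho_i\ge16A$ persists, and there are at least $\frac12\log L$ splits.

For the Poisson model, choose the intensity so that the expected number of points is $N^{1/3}$. By Chebyshev's inequality, the actual number lies in $[N^{1/4},N^{1/2}]$ with probability $1-o(1)$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}

The worst-case guarantee of the Chord algorithm does not depend on querying the slope of a chord. By Theorem~\ref{thm:upper}, any method that keeps only answers improving on all earlier ones by a factor $1+\eps$ keeps $O(\log N/\log\log N)\cdot\opt_\eps$ points. The chord rule serves to make each unsuccessful query certify a whole edge.

Two questions from~\cite{DDY} are not addressed here. The first is whether another algorithm can approach their general lower bound of $\Omega(\log\log N)$. The second is what happens with three or more objectives. Our charging step works in any dimension, but the telescoping sum uses the linear order of the weights.

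\begin{thebibliography}{9}\itemsep0pt

\bibitem{BL} I.~B\'ar\'any and D.~G. Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35 (1988), 274--291.

\bibitem{BHRTV} C.~Bazgan, A.~Herzel, S.~Ruzika, C.~Thielen and D.~Vanderpooten. An approximation algorithm for a general class of parametric optimization problems. \emph{J. Comb. Optim.} 43 (2022).

\bibitem{DDY} C.~Daskalakis, I.~Diakonikolas and M.~Yannakakis. How good is the Chord algorithm? \emph{SIAM J. Comput.} 45 (2016). Preliminary version in SODA 2010. Comparisons are with arXiv:1309.7084.

\bibitem{DY} I.~Diakonikolas and M.~Yannakakis. Succinct approximate convex Pareto curves. In \emph{Proc. SODA}, 2008.

\bibitem{ES} M.~J. Eisner and D.~G. Severance. Mathematical techniques for efficient record segmentation in large shared databases. \emph{J. ACM} 23 (1976), 619--635.

\bibitem{NRTW} L.~Nemesch, S.~Ruzika, C.~Thielen and A.~Wittmann. An adaptive algorithm for the approximation of general linear-parametric optimization problems. arXiv:2606.17552, 2026.

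\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. On the approximability of trade-offs and optimal access of web sources. In \emph{Proc. FOCS}, 2000.

\bibitem{Ra} T.~Radzik. Newton's method for fractional combinatorial optimization. In \emph{Proc. FOCS}, 1992.

\bibitem{Ro} G.~Rote. The convergence rate of the Sandwich algorithm for approximating convex functions. \emph{Computing} 48 (1992), 337--361.

\end{thebibliography}

\end{document}
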